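\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theoremprime}{Theorem 2$'$}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\setminus}{\smallsetminus}

\begin{document}
\title[Area growth and the index form]{Area growth and the index form on surfaces without conjugate points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the theorems of Bangert and Emmerich on the area growth and flatness of complete planes and cylinders without conjugate points.
\end{abstract}
\maketitle

\section{Introduction}

\noindent In 1948 E.~Hopf \cite{HOPF} published his proof that a $2$-torus without conjugate points is flat. It consists in integrating a solution of the Riccati equation over the unit tangent bundle. K.~Burns and G.~Knieper \cite{BK} carried the argument over to non-compact surfaces, where a hypothesis at infinity has to exclude negatively curved examples. After further work in \cite{KOEHLER} and \cite{BE11}, the optimal growth hypotheses were found by V.~Bangert and P.~Emmerich \cite{BE13}.

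This note gives a simpler proof of their theorems. All metrics are smooth. We write $d$ for the distance, $A$ for the area, $K$ for the Gaussian curvature, and $A_p(r)$ for the area of the metric ball $B(p,r)$. The first theorem concerns the plane.

\begin{theorem}[\cite{BE13}]\label{thm:plane}
At every point $p$ of a complete Riemannian plane without conjugate points one has
\[
  \liminf_{r\to\infty}\frac{A_p(r)}{\pi r^2}\geq 1.
\]
Equality holds precisely when the plane is flat.
\end{theorem}

For the cylinder $S^1\times\R$ the hypothesis is placed on each end separately, and it can be phrased in terms of areas or of lengths. Let $l(q)$ be the least length of a non-contractible loop through the point $q$.

\begin{definition}
Let $\mathcal E$ be an end of a complete Riemannian cylinder, and fix any point $p$. The end has \emph{subquadratic area growth} if $\liminf_{r\to\infty}A(U\cap B(p,r))/r^2=0$ for some neighborhood $U$ of $\mathcal E$. It \emph{opens less than linearly} if $l(p_j)/d(p_j,p)\to0$ for some sequence $p_j\to\mathcal E$.
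\end{definition}

\begin{theorem}[\cite{BE13}]\label{thm:cyl}
A complete Riemannian cylinder without conjugate points is flat if each of its two ends has subquadratic area growth.
\end{theorem}

\begin{theoremprime}[\cite{BE13}]
A complete Riemannian cylinder without conjugate points is flat if each of its two ends opens less than linearly.
\end{theoremprime}

The proofs in \cite{BE13} are the only ones known to us in this generality. They use Hopf's measurable Riccati solution, a divergence theorem for measurable functions on the unit tangent bundle, and a sharp estimate for a nonlinear differential inequality. For the cylinder they also use the regularity of Busemann functions established in \cite{BE11}, and an approximation by polyhedra. The short argument in \cite{GMT} is restricted to asymptotically Euclidean planes. J.~Chen and J.~Ge \cite[Section~3]{CG} determine the asymptotic area ratio by testing the Riccati equation against radial cutoff functions, but they take the decisive $L^2$-estimate from \cite{BE13}.

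None of the tools just listed is needed here. We start from the fact that $\int(\frac12|\nabla f|^2-Kf^2)\,dA$ is non-negative for compactly supported $f$. Inserting a radial cutoff function gives a quadratic lower bound for $A_p(r)$, with a constant that is too small. The main observation is that these cutoff functions converge weakly in the Hilbert space defined by this quadratic form, along any sequence of radii for which $A_p(r)/r^2$ has a finite limit $\alpha$. The weak limit represents the curvature, and its squared norm is exactly $2(\alpha-\pi)$. This yields the sharp constant and the rigidity at once. On the cylinder the cutoff functions are built from the distances to two remote points.

Several ingredients are borrowed. Averaging the index form over the geodesic flow goes back to M.~Berger and L.~Green \cite{GREEN}, and a version with cutoff functions is given by J.~Ge and S.~Zhang \cite[Section~2]{GZ}. Radial test functions were used by A.~Pogorelov \cite{POGORELOV} for stable minimal surfaces, where $K$ enters with the opposite sign, see also \cite{BC}. Sequences on which a non-negative Schr\"odinger form tends to zero are a standard tool, see e.g.\ \cite{PT}. Exhausting a cylinder by means of geodesic loops is an idea of \cite{BK}, and measuring distances from the outside is an idea of \cite{BE11}. Lemma~\ref{lem:bisector} is an elementary case of the inequality of G.~Bol \cite{BOL} and F.~Fiala \cite{FIALA}, in integrated form. Everything we need from these sources is proved below, so that only textbook results are quoted.

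\medskip
\textbf{Plan of the paper.} Section~2 contains the quadratic form and the weak limit argument, from which Theorem~\ref{thm:plane} follows in Section~3. In Section~4 we estimate a curvature integral over geodesic quadrilaterals, and in Section~5 we deduce Theorem~\ref{thm:cyl}. Section~6 shows that the two conditions on an end are equivalent, which gives Theorem~2$'$.

\section{The averaged index form}

\noindent Let $S$ be a complete Riemannian surface without conjugate points, and let $V$ be the space of Lipschitz functions on $S$ with compact support. For $f,\psi\in V$ put
\[
  Q(f,\psi)=\int_S\Big(\tfrac12\langle\nabla f,\nabla\psi\rangle-Kf\psi\Big)\,dA,
  \qquad Q(f)=Q(f,f).
\]

\begin{lemma}\label{lem:positive}
We have $Q(f)\geq0$ for all $f\in V$.
\end{lemma}

\begin{proof}
By approximation we may take $f$ smooth. Fix $\epsilon>0$. For a unit vector $v$ let $c_v$ be the geodesic with $\dot c_v(0)=v$, and put $u_v(t)=f(c_v(t))\sin\epsilon t$. The index form of a geodesic without conjugate points is non-negative, so
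\[
  \int_0^{\pi/\epsilon}\Big(u_v'(t)^2-K(c_v(t))\,u_v(t)^2\Big)\,dt\geq0 .
\]
Integrate over $v\in T^1S$ with respect to the Liouville measure $\mu$. The integrand has compact support and the geodesic flow preserves $\mu$. Hence
\begin{align*}
  0&\leq\int_0^{\pi/\epsilon}\!\!\int_{T^1S}\Big(\big(df(v)\sin\epsilon t+\epsilon f\cos\epsilon t\big)^2-Kf^2\sin^2\epsilon t\Big)\,d\mu\,dt\\
   &=\frac{\pi^2}{\epsilon}\int_S\Big(\tfrac12|\nabla f|^2+\epsilon^2f^2-Kf^2\Big)\,dA,
\end{align*}
because $df(v)^2$ has mean value $\frac12|\nabla f|^2$ on each unit circle. Multiply by $\epsilon$ and let $\epsilon\to0$.
\end{proof}

\begin{proposition}\label{prp:limit}
Let $(f_j)$ be a sequence in $V$ such that $f_j\to1$ and $|\nabla f_j|\to0$ uniformly on compact sets, and such that $Q(f_j)$ is bounded. Then the limit
\[
  e=-\lim_{j\to\infty}\int_SKf_j\,dA
\]
exists and satisfies $0\leq e\leq\liminf_{j\to\infty} Q(f_j)$. If $e=0$, then $S$ is flat.
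\end{proposition}

\begin{proof}
By Lemma~\ref{lem:positive}, dividing $V$ by the null space of $Q$ and completing gives a Hilbert space $H$ with inner product $Q$. The sequence $(f_j)$ is bounded in $H$, and $Q(f_j,\psi)\to-\int K\psi\,dA$ for each $\psi\in V$. Since the image of $V$ is dense, $(f_j)$ converges weakly to some $w\in H$, and
\begin{equation}\label{eqn:w}
  Q(w,\psi)=-\int_SK\psi\,dA\qquad\text{for all }\psi\in V.
\end{equation}
Now take $\psi=f_j$ and use the weak convergence a second time:
\[
  -\int_SKf_j\,dA=Q(w,f_j)\longrightarrow Q(w).
\]
Thus $e=Q(w)\geq0$, and $Q(w)\leq\liminf Q(f_j)$ since the norm is weakly lower semicontinuous. If $e=0$, then $w=0$, and \eqref{eqn:w} gives $K=0$.
\end{proof}

\section{The plane}

\noindent Let $p$ be a point in a complete plane without conjugate points. By the Cartan--Hadamard theorem $\exp_p$ is a diffeomorphism. In polar coordinates about $p$ the metric is $dr^2+J^2d\theta^2$, where $J_{rr}+KJ=0$, and where $J=0$ and $J_r=1$ at $r=0$. For every $C^2$-function $h=h(r)$ we therefore have
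\begin{equation}\label{eqn:jacobi}
  (Kh+h'')\,J=(h'J-hJ_r)_r .
\end{equation}
If $h(R)=h'(R)=0$, integration gives
\[
  \int_{B(p,R)}(Kh+h'')\,dA=2\pi h(0).
\]
Let $f_R=(1-r/R)^2$ on $B(p,R)$ and $f_R=0$ elsewhere. The choice $h=(1-r/R)^2$ shows that
\begin{equation}\label{eqn:exact}
  -\int Kf_R\,dA=2\,\frac{A_p(R)}{R^2}-2\pi .
\end{equation}
The choice $h=(1-r/R)^4$, for which $h''\leq12/R^2$, shows that $-\int Kf_R^2\,dA\leq12A_p(R)/R^2-2\pi$. Since $|\nabla f_R|\leq2/R$, we obtain
\begin{equation}\label{eqn:crude}
  0\leq Q(f_R)\leq14\,\frac{A_p(R)}{R^2}-2\pi .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Put $\alpha=\liminf_{r\to\infty}A_p(r)/r^2$. A complete flat plane is Euclidean and has $\alpha=\pi$. For the remaining assertions we may assume $\alpha<\infty$. Choose $R_j\to\infty$ with $A_p(R_j)/R_j^2\to\alpha$. By \eqref{eqn:crude}, Proposition~\ref{prp:limit} applies to the functions $f_{R_j}$, and by \eqref{eqn:exact} we have $e=2(\alpha-\pi)$. Hence $\alpha\geq\pi$, and $\alpha=\pi$ implies that the plane is flat.
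\end{proof}

\section{The cylinder: Geodesic quadrilaterals}

\noindent From now on $C$ is a complete cylinder without conjugate points. Its universal cover $P$ is a plane as in Section~3. In particular all geodesics of $P$ are minimal, and two distinct ones meet at most once, and then transversally.

Let $\gamma\colon\R\to C$ be a minimal unit speed geodesic running from one end to the other. It is obtained as a limit of shortest segments whose endpoints tend to the two ends, since all of these cross $S^1\times\{0\}$. Cutting $C$ along $\gamma$ gives a closed strip $\Sigma\subseteq P$, bounded by two lifts $\gamma_0$ and $\gamma_1=T\gamma_0$ of $\gamma$, where $T$ generates the deck group.

For $s\in\R$ let $\sigma_s$ be the geodesic segment from $\gamma_0(s)$ to $\gamma_1(s)$. It meets $\gamma_0$ and $\gamma_1$ only at its endpoints, so it lies in $\Sigma$ and divides $\Sigma$ into two half-strips. If $a<b$, both endpoints of $\sigma_b$ lie on the same side of $\sigma_a$, and so the two segments are disjoint. They cut a compact geodesic quadrilateral $D(a,b)$ out of $\Sigma$. We use the same symbols for the images in $C$. There the $\sigma_s$ are loops, and $D(a,b)$ is the subcylinder bounded by $\sigma_a$ and $\sigma_b$.

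Let $\rho_s$ denote the distance from $\gamma(s)$ in $C$, regarded also as a function on $\Sigma$. For fixed $s$ and $i\in\{0,1\}$ write $q_i=\gamma_i(s)$, and let $r_i$ be the distance from $q_i$ in $P$. It is smooth away from $q_i$.

\begin{lemma}\label{lem:strip}
We have $\rho_s=\min\{r_0,r_1\}$ on $\Sigma$, and $\sigma_s$ has length $l(\gamma(s))$. Moreover $r_0<r_1$ on $\gamma_0$, and $r_1<r_0$ on $\gamma_1$.
\end{lemma}

\begin{proof}
Let $x\in\Sigma$ and $n\geq1$. The segment from $x$ to $T^nq_0$ contains a point $y=\gamma_1(t)$, and the minimality of $\gamma$ in $C$ gives $d(y,T^nq_0)\geq|t-s|=d(y,q_1)$. Hence $d(x,T^nq_0)\geq r_1(x)$. In the same way $d(x,T^nq_0)\geq r_0(x)$ for $n\leq0$. This proves the first claim, and the case $x=q_0$, $n\geq1$ proves the second. The last claim holds because $\gamma$ is minimal on all of $\R$, so that each of its subarcs is the only shortest curve in $C$ between its endpoints.
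\end{proof}

\begin{lemma}\label{lem:bisector}
Let $D=D(a,b)$ and $s\in\{a,b\}$, and let $\beta_0,\beta_1$ be the interior angles of $D$ at $q_0,q_1$. Let $h\colon[0,\infty)\to\R$ be smooth and non-increasing, with $h=1$ on $[0,\frac12l(\gamma(s))]$. If $h(\rho_s)$ vanishes near the side of $D$ opposite to $\sigma_s$, then
\[
  \int_D\big(Kh(\rho_s)+h''(\rho_s)\big)\,dA\leq\beta_0+\beta_1-\pi .
\]
\end{lemma}

\begin{proof}
The bisector $M=\{x\in D: r_0(x)=r_1(x)\}$ divides $D$ into the two sets $D_i=\{x\in D:\rho_s(x)=r_i(x)\}$. On $M$ we have $\nabla r_0\neq\nabla r_1$, since $q_i=\exp(-r_i\nabla r_i)$. So $M$ lies in a smooth, possibly disconnected curve. By Lemma~\ref{lem:strip} it misses $\gamma_0$ and $\gamma_1$. It meets $\sigma_s$ only at the midpoint $m$, and does so orthogonally. The fourth side of $D$ will play no role, since all integrands vanish near it.

Let $\nu$ be the unit normal of $M$ in the direction of $\nabla r_0-\nabla r_1$; it points out of $D_0$. Rotate $\nu$ by a right angle to get a unit tangent field $\tau$, the sense of rotation being fixed so that $\tau$ points into $D$ at $m$. Then
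\[
  \nabla r_0=\cos\varphi\;\tau+\sin\varphi\;\nu,\qquad
  \nabla r_1=\cos\varphi\;\tau-\sin\varphi\;\nu
\]
for a smooth function $\varphi\colon M\to(0,\pi)$ with $\varphi(m)=\pi/2$. A dot will denote the derivative along $\tau$, so that $\dot\rho_s=\cos\varphi$. Differentiate the identity $\nabla r_0+\nabla r_1=2\cos\varphi\;\tau$ along $\tau$ and take the $\tau$-component. As $\operatorname{Hess}r_i(\tau,\tau)=\Delta r_i\sin^2\varphi$, the result is
\begin{equation}\label{eqn:phi}
  (\Delta r_0+\Delta r_1)\sin\varphi=-2\dot\varphi .
\end{equation}

In polar coordinates about $q_i$ we have $\Delta r_i=J_r/J$. Thus \eqref{eqn:jacobi} says that the vector field
\[
  X_i=\big(h'(r_i)-h(r_i)\,\Delta r_i\big)\nabla r_i
\]
has divergence $Kh(r_i)+h''(r_i)$. Apply the divergence theorem to $X_i$ on $D_i\setminus B(q_i,\epsilon)$ and let $\epsilon\to0$. There is no flux through $\gamma_i$ or $\sigma_s$, to which $X_i$ is tangent. The outward flux through the small circular arc is $\int J_r\,d\theta$, which tends to $\beta_i$. Summing over $i$ and using \eqref{eqn:phi}, we find
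\[
  \int_D\big(Kh(\rho_s)+h''(\rho_s)\big)\,dA
  =\beta_0+\beta_1+2\int_M\big(h'(\rho_s)\sin\varphi+h(\rho_s)\,\dot\varphi\big).
\]
Integrate the last term by parts. The only boundary contribution comes from $m$, where $h(\rho_s)\varphi=\pi/2$. So the right hand side equals
\[
  \beta_0+\beta_1-\pi+2\int_Mh'(\rho_s)\,(\sin\varphi-\varphi\cos\varphi).
\]
The lemma follows, since $h'\leq0$ and $\sin\varphi-\varphi\cos\varphi=\int_0^\varphi t\sin t\,dt\geq0$.
\end{proof}

\section{The cylinder: Proof of Theorem~\ref{thm:cyl}}

\noindent We construct cutoff functions on $C$ along which $Q$ tends to zero.

\begin{proof}[Proof of Theorem~\ref{thm:cyl}]
Put $p=\gamma(0)$ and $B_s=B(\gamma(s),|s|/2)$. Let $U$ be a neighborhood of the end $\gamma(+\infty)$ as in the definition of subquadratic area growth. The ball $B_s$ is connected and disjoint from $B(p,|s|/2)$, so $B_s\subseteq U\cap B(p,2s)$ for large $s>0$. Hence $A(B_s)/s^2\to0$ along a sequence $s=b_j\to+\infty$. The ball in $P$ with center $\gamma_0(s)$ and radius $R=\frac12\min\{l(\gamma(s)),|s|\}$ projects injectively into $B_s$, and by \eqref{eqn:crude} its area is at least $\pi R^2/7$. Therefore
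\begin{equation}\label{eqn:sequences}
  \frac{A(B_s)}{s^2}\to0\qquad\text{and}\qquad\frac{l(\gamma(s))}{|s|}\to0
\end{equation}
along $s=b_j$. The hypothesis on the other end gives a sequence $s=a_j\to-\infty$ with the same two properties.

Fix a smooth non-decreasing function $\eta$ with $\eta=0$ on $[0,\frac14]$ and $\eta=1$ on $[\frac12,\infty)$. Let $a=a_j$ and $b=b_j$, with $j$ so large that $l(\gamma(s))\leq|s|/2$ for $s\in\{a,b\}$. Put $D=D(a,b)$ and define
\[
  f_j=\eta(\rho_a/|a|)\,\eta(\rho_b/b)\quad\text{on }D,\qquad f_j=0\quad\text{on }C\setminus D.
\]
On the boundary loop $\sigma_s$ we have $\rho_s\leq|s|/4$. So $f_j$ vanishes on $\partial D$ and belongs to $V$. The ball about $p$ of radius $\frac12\min\{|a|,b\}$ misses $B_a\cup B_b$, which contains $\partial D$. Hence this ball lies in $D$, and $f_j=1$ on it.

Let $h_s(t)=1-\eta(t/|s|)^2$. Since $B_a$ and $B_b$ are disjoint, we have
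\[
  f_j^2=1-h_a(\rho_a)-h_b(\rho_b)\quad\text{on }D,
\]
and both $h_a$ and $h_b$ satisfy the hypotheses of Lemma~\ref{lem:bisector}. Add the two resulting inequalities. Their right hand sides add up to the angle sum of the quadrilateral minus $2\pi$, which is $\int_DK\,dA$ by the Gauss--Bonnet theorem. This gives
\[
  -\int_CKf_j^2\,dA\leq-\sum_{s\in\{a,b\}}\int_Dh_s''(\rho_s)\,dA .
\]
With $c=\max\big(\frac12(\eta')^2+(\eta^2)''\big)$ we conclude that
\[
  Q(f_j)\leq c\left(\frac{A(B_a)}{a^2}+\frac{A(B_b)}{b^2}\right).
\]
By \eqref{eqn:sequences} this tends to zero. So Proposition~\ref{prp:limit} applies with $e=0$, and $C$ is flat.
\end{proof}

\section{The cylinder: From lengths to areas}

\noindent Theorem~2$'$ follows from Theorem~\ref{thm:cyl} and the next statement, which is \cite[Proposition~8.1]{BE13}. The area bound in its proof is a variant of \cite[Proposition~7.2]{BE11}, and no novelty is claimed for it.

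\begin{proposition}
For an end of $C$, opening less than linearly is equivalent to having subquadratic area growth.
\end{proposition}

We use Santal\'o's formula \cite[Chapter~19]{SANTALO}. Let $G$ be a compact domain with piecewise smooth boundary in a complete surface, and suppose that every geodesic leaves $G$. Then
\[
  2\pi A(G)=\int_{\partial G}\int_0^\pi t(x,\theta)\sin\theta\,d\theta\,dx,
\]
where $t(x,\theta)$ is the length of the geodesic chord of $G$ that starts at $x$ and makes the angle $\theta$ with $\partial G$. If $G\subseteq P$ is a topological disk with perimeter $L$, then its chords are minimal, so $t\leq L/2$ and
\begin{equation}\label{eqn:isop}
  2\pi A(G)\leq L^2 .
\end{equation}

\begin{proof}[Proof of the proposition]
We may assume that the end is $\mathcal E=\gamma(+\infty)$. If it has subquadratic area growth, the derivation of \eqref{eqn:sequences} shows that it opens less than linearly.

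Conversely, let $p=\gamma(0)$, and suppose that $p_j\to\mathcal E$ and $l(p_j)/d(p_j,p)\to0$. Since $C\setminus\gamma(\R)$ is simply connected, a shortest non-contractible loop through $p_j$ contains a point $\gamma(s_j)$. We have $l(\gamma(s_j))\leq l(p_j)$, and the whole loop has distance at least $d(p_j,p)-l(p_j)$ from $p$. So the loops converge to $\mathcal E$, and we get $s_j\to+\infty$ and $l(\gamma(s_j))/s_j\to0$.

Let $D_j=D(0,s_j)$, and apply \eqref{eqn:isop} to the disk $D_j\cup TD_j\cup\dots\cup T^{n-1}D_j$ in $P$. By Lemma~\ref{lem:strip} this gives
\[
  2\pi n\,A(D_j)\leq\big(2s_j+n\,l(p)+n\,l(\gamma(s_j))\big)^2 .
\]
Thus $\limsup_{j\to\infty}A(D_j)/s_j^2\leq2/(\pi n)$ for every $n\geq1$, and so $A(D_j)/s_j^2\to0$. Let $U\subseteq C$ be the neighborhood of $\mathcal E$ bounded by $\sigma_0$. For large $j$ the ball $B(p,s_j/2)$ misses the separating loop $\sigma_{s_j}$, and then $U\cap B(p,s_j/2)\subseteq D_j$. Hence the area growth of $\mathcal E$ is subquadratic.
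\end{proof}

\end{document}
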